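\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ath}{artanh}
\def\E{\mathbb E}

\title{On the least dissipative Markov networks\\ with given waiting time variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reversible Markov chain cannot spend times in a set of states that are less variable than an exponential time. Regular waiting times therefore reveal entropy production, even when no current is visible. Skinner and Dunkel asked for the smallest entropy production compatible with the observed waiting time moments, and computed it numerically for small networks under one variance constraint. We solve their second-order problem exactly, for every number of hidden states and with the variances of both observed states prescribed. The optimal value is the minimum of an explicit, strictly convex function of one variable. When both variances are below the exponential value, the optimal network of a given size is unique, and it is a ring with explicit rates. The result is a sharp trade-off between precision, dissipation and size, whose infinite-dissipation endpoint is the Aldous--Shepp inequality for phase-type laws. We extend it to any number of observed states with visible currents, where the optimum over networks of unrestricted size is the value of a finite convex program. We also show that minimizing over too small a hidden network can overestimate the dissipation by an arbitrary factor. For second-moment data, this answers a question of Nitzan, Ghosal and Bisker in the negative.
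\end{abstract}

\noindent{\em MSC:} Primary 60J28; secondary 82C05, 90C25.\\
{\em Keywords:} entropy production, phase-type distributions, aggregated Markov processes, thermodynamic inference.

\section{Introduction}

Experiments on living systems often record only a switch between two conditions. A gene is active or silent, a receptor is bound or free, a motor turns one way or the other. The standard model is a stationary Markov chain whose states are grouped into two observable {\em metastates} $A$ and $B$. The quantity of physical interest is the entropy production rate $\sigma$ of the hidden chain, and the observations can only bound it from below. The thermodynamic uncertainty relation \cite{BS,GHPE} does so by means of a visible current. Other estimators use the time asymmetry of the observed path \cite{MBHP,MES}. A two-valued signal has no current, and it may be perfectly time symmetric. It can still expose irreversibility, because the waiting times of a reversible chain are mixtures of exponential times \cite{Tu}. In particular, the time $\tau_A$ spent in $A$ during one visit then satisfies
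$$
V_A:=\frac{{\rm Var}(\tau_A)}{(\E\tau_A)^2}\ge 1 .
$$

Skinner and Dunkel \cite{SD} turned this fact into an extremal problem: minimize $\sigma$ over all chains having the observed waiting time moments. For related optimization approaches, see \cite{Ehrich,NGB,SD2}. The problem is not convex in the rates, and it ranges over all network topologies. Skinner and Dunkel kept the two means $\mu_A,\mu_B$ and the single constraint $V_A=V$, and wrote the minimum in the form
\begin{equation}\label{e:intro-Lambda}
\frac{2}{\mu_A+\mu_B}\,\Lambda_N(V),
\end{equation}
where $N$ bounds the number of states in $A$. They evaluated $\Lambda_N$ numerically, which becomes impractical at about $N=20$, and applied the resulting curve to a range of biological data. A numerical search, however, certifies only upper bounds on a minimum, whereas inference requires lower bounds.

Sharp analytic results are available when one of the two resources, dissipation or size, is unlimited. If dissipation is free, the theorem of Aldous and Shepp \cite{AS} gives $V_A\ge 1/N$, with equality for the Erlang law. If size is free, the closest work is that of Pietzonka and Coghi \cite{PC}. They derived sharp trade-offs between entropy production and the fluctuations of the waiting times between counted events. Their bounds are low-dimensional minima, and they are approached by long rings. See also \cite{PRR} for first-passage times and \cite{BSM} for general counting variables. The one-variance case $N=\infty$ of our formula is a result of the same kind as those in \cite{PC}, and we claim no priority for it.

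Our aim is to solve the problem when {\em both} resources are limited and {\em all} observed variances are used. With $\kappa=(1-V)/(1+V)$ and $1/N<V<1$, the simplest case of our result reads
\begin{equation}\label{e:intro-main}
\Lambda_N(V)=\min_{\rho}\Big\{2\rho\ath\rho+(N-1)\,\rho\,\ath\frac{2\kappa\rho}{(N-1)(\rho^2-\kappa)}\Big\}.
\end{equation}
The minimum is over those $\rho\in(\sqrt\kappa,1)$ for which the last fraction is less than one. The first term pays for crossing between $A$ and $B$ in a preferred direction. The second pays for the passage through the interior of $A$. To our knowledge, neither the optimal value nor the optimal topology had been established for finite $N$.

The main contribution is Theorem \ref{t:main}. It gives the optimal value for arbitrary sizes and variances of both metastates, and it identifies the optimal network. The proof arranges the hidden states on a line according to their mean exit times, a device that goes back to \cite{AS}. One number, the root mean square bias $\rho$ of the edges between $A$ and $B$, then controls three things: the cost of those edges, the current across every level of the line, and the best attainable variance. All three estimates are equalities on the same ring. The second contribution is Theorem \ref{t:general}, which treats an arbitrary partition and combines visible currents with waiting time variances in an optimal way.

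Section \ref{s:prelim} fixes the notation and collects the moment identities. Section \ref{s:main} formulates and solves the problem for two metastates, and Section \ref{s:general} handles general partitions. Section \ref{s:curve} describes the curves $\Lambda_N$ and gives examples. Some proofs are deferred to the Appendix.

\section{Preliminaries}\label{s:prelim}

We first express the entropy production and the waiting time moments through the stationary fluxes. The facts in this section are elementary.

\subsection{Networks and entropy production}

A {\em network} is an irreducible continuous-time Markov chain on a finite set $S$, with rates $q_{ij}$ and stationary law $\pi$. Its fluxes $n_{ij}=\pi_iq_{ij}$, $i\ne j$, are balanced: $\sum_jn_{ij}=\sum_jn_{ji}$ for all $i$. Conversely, balanced irreducible fluxes and {\em any} positive probability vector $\pi$ define a network via $q_{ij}=n_{ij}/\pi_i$. As in \cite{SD}, we use $(n,\pi)$ as the parameters.

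An {\em edge} is a pair $e=\{i,j\}$ with positive {\em traffic} $T_e=n_{ij}+n_{ji}$. When it is oriented from $i$ to $j$, its {\em current} is $J_e=n_{ij}-n_{ji}$ and its {\em bias} is $J_e/T_e$. The entropy production rate is
$$
\sigma=\sum_{e=\{i,j\}}(n_{ij}-n_{ji})\log\frac{n_{ij}}{n_{ji}}=\sum_e c(J_e,T_e),\qquad c(J,T):=2J\ath(J/T).
$$
A one-way edge has infinite cost, and we set $c(0,0)=0$. Note that $c(J,T)=2T\psi(J^2/T^2)$, where
$$
\psi(R):=\sqrt R\,\ath\sqrt R=\sum_{k\ge1}\frac{R^k}{2k-1},\qquad 0\le R\le1,
$$
is strictly convex on $[0,1)$ and $\psi(1)=\infty$.

\begin{lemma}\label{l:cost}
{\em (i)} We have $\sum_ic(J_i,T_i)\ge c(\sum_iJ_i,\sum_iT_i)$. If the left side is finite, equality holds only when all ratios $J_i/T_i$ with $T_i>0$ coincide.

{\em (ii)} For $s,z\in(0,1)$, we have $\ath(sz)<s\ath z$. Consequently, for $x>0$, the function $t\mapsto t\ath(x/t)$ is strictly decreasing on $(x,\infty)$.
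\end{lemma}
\begin{proof}
Part (i) is Jensen's inequality for the strictly convex function $r\ath r$. Part (ii) holds because $\ath$ is strictly convex on $[0,1)$ and vanishes at $0$.
\end{proof}

\subsection{Waiting times and mean exit times}

Let $S$ be partitioned into at least two metastates, and let $A$ be one of them. It is entered with frequency $\varphi=\varphi_A:=\sum_{j\notin A,\,i\in A}n_{ji}$. The {\em waiting time} $\tau=\tau_A$ is the exit time from $A$ of the chain started from the entrance law $\alpha_i=\varphi^{-1}\sum_{j\notin A}n_{ji}$. We write $\mu_A=\E\tau_A$.

\begin{definition}
The {\em regularity index} of $A$ is
$$
\kappa_A:=\frac{1-V_A}{1+V_A}=\frac{2(\E\tau_A)^2}{\E\tau_A^2}-1 .
$$
The {\em height} $h_i$ of a state $i\in A$ is the mean exit time from $A$ starting at $i$. We put $h_i=0$ for $i\notin A$.
\end{definition}

Thus $\kappa_A>0$ exactly when $V_A<1$. The heights are the unique solution of
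\begin{equation}\label{e:height}
\pi_i=\sum_jn_{ij}(h_i-h_j)\quad(i\in A),\qquad h_i=0\quad(i\notin A).
\end{equation}
The next lemma is a stationary form of the variance identity in \cite{AS}. It is proved in Appendix \ref{a:moments}.

\begin{lemma}\label{l:moments}
We have $\varphi\,\E\tau=\pi(A)$ and $\varphi\,\E\tau^2=\sum_{e=\{i,j\}}T_e(h_i-h_j)^2$, where the sum is over all edges.
\end{lemma}

One consequence is that a variance can always be increased at no cost.

\begin{lemma}\label{l:trap}
By adding one state to $A$, one can raise $V_A$ to any larger value. This leaves unchanged $\sigma$, the fluxes between metastates, all mean waiting times, and the variances of the other metastates.
\end{lemma}
\begin{proof}
Attach a new state $*$ to some $i\in A$, with $n_{i*}=n_{*i}=\epsilon$, and move a stationary mass $\eta\in(0,\pi_i)$ from $i$ to $*$. The new edge has zero cost. By \eqref{e:height}, the old heights are unchanged and $h_*=h_i+\eta/\epsilon$. Hence $\varphi\,\E\tau^2$ increases by $2\eta^2/\epsilon$, which can be any positive number.
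\end{proof}

\section{A characterization of the least dissipative networks}\label{s:main}

After stating the problem, we bound the cost of a single metastate from below and construct a metastate that meets the bound. Theorem \ref{t:main} joins two such metastates.

\subsection{Problem formulation}

A size $N\in\{1,2,\dots,\infty\}$ and a number $V>0$ are called {\em admissible} if either $N=1$ and $V=1$, or $N\ge2$ and $V>1/N$. The size $N=\infty$ allows any finite number of states. No other pairs occur when $\sigma<\infty$ (Remark \ref{r:AS}).

\begin{problem}[minimal dissipation]\label{p:main}
For $I\in\{A,B\}$, let $\mu_I>0$ and an admissible pair $(N_I,V_I)$ be given. Find the infimum $\sigma^{\rm(opt)}$ of $\sigma$ over all networks partitioned into $A$ and $B$, such that $|I|\le N_I$ and $\tau_I$ has mean $\mu_I$ and variance $V_I\mu_I^2$, for both values of $I$.
\end{problem}

For $N_A=N_B=\infty$, this infimum is the estimator denoted by $\sigma_T^{(2)}$ in \cite[Eq.~(4)]{SD}.

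The answer involves the following functions of $R\in[0,1]$. For $0<\kappa<1$ and $m=1,2,\dots$, let
\begin{equation}\label{e:G}
G_m(R,\kappa):=2m\sqrt R\,\ath\frac{2\kappa\sqrt R}{m(R-\kappa)},\qquad G_\infty(R,\kappa):=\frac{4\kappa R}{R-\kappa}.
\end{equation}
The value is $+\infty$ if $R\le\kappa$, or if the argument of $\ath$ is at least one. For $\kappa\le0$, we set $G_m=0$ for all $0\le m\le\infty$. When $\kappa>0$, we have
\begin{equation}\label{e:series}
G_m(R,\kappa)=2\sum_{j\ge0}\frac{X^{2j+1}}{(2j+1)(m^2R)^j},\qquad X:=2\kappa\sum_{i\ge0}(\kappa/R)^i,
\end{equation}
and $G_\infty=2X$. So $G_m$ is a power series in $1/R$ with non-negative coefficients. It is therefore convex, non-increasing and lower semicontinuous in $R$. It is also non-decreasing in $\kappa$, and where finite, it decreases strictly to $G_\infty$ as $m\uparrow\infty$. Finally, for $\kappa=(1-V)/(1+V)>0$,
\begin{equation}\label{e:finite}
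G_m(R,\kappa)<\infty\ \mbox{ for some }R<1\iff\frac{2\kappa}{m(1-\kappa)}<1\iff V>\frac1{m+1}.
\end{equation}

\subsection{The cost of one metastate}\label{s:one}

Fix a network with $\sigma<\infty$ and a metastate $A$. Let $\sigma_A$ be the total cost of the edges with both ends in $A$. Choose a {\em boundary} edge of $A$ at random, with probability $T_e/(2\varphi)$. Let $r$ be its bias when it is oriented into $A$, and let $H$ be the height of its end in $A$. Averages over this choice are written $\langle\cdot\rangle$. Flux balance gives $\langle r\rangle=0$. Put
$$
R=R_A:=\langle r^2\rangle,\qquad \rho:=\sqrt R,\qquad \Delta:=2\langle rH\rangle,\qquad v:=\frac1\varphi\sum_{e=\{i,j\}\subset A}T_e(h_i-h_j)^2 .
$$
The inward flux of a boundary edge is $T_e(1+r)/2$. This and Lemma \ref{l:moments} yield
\begin{equation}\label{e:two-moments}
\E\tau=\langle(1+r)H\rangle,\qquad \E\tau^2=2\langle H^2\rangle+v .
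\end{equation}
The following lemma is the step in which the number of states enters.

\begin{lemma}[reduction to a line]\label{l:line}
Let $|A|\le m+1$, where $1\le m<\infty$. There is an $x\ge0$ such that $\Delta^2\le xv$. It vanishes if $\rho=0$, and otherwise it satisfies $x<m\rho$ and
\begin{equation}\label{e:line}
\sigma_A\ge2\varphi\,m\rho\,\ath\frac{x}{m\rho}.
\end{equation}
\end{lemma}
\begin{proof}
By a change of the time unit, we may assume $\varphi=1$. Let $y_0<\dots<y_\ell$ be the distinct heights in $A$, so that $\ell\le m$, and let $d_k=y_k-y_{k-1}$. Orient each edge inside $A$ whose ends have different heights downwards, and let $D_e>0$ be its drop in height. Write $e\succ k$ if the edge spans the gap $[y_{k-1},y_k]$. Then $\sum_{k:\,e\succ k}d_k=D_e$. For $1\le k\le\ell$, define
$$
\bar J_k:=\sum_{e\succ k}J_e,\qquad \bar T_k:=\sum_{e\succ k}\frac{D_e}{d_k}\,T_e,\qquad x_k:=\frac{\bar J_k^2}{\bar T_k},\qquad x:=\sum_{k}x_k,
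$$
where $x_k=0$ if no edge spans the gap.

{\em Step 1: the currents.} Flux balance for the set $\{i\in A:h_i\ge y_k\}$ gives
\begin{equation}\label{e:cut}
\bar J_k=2\langle r\,1_{\{H\ge y_k\}}\rangle .
\end{equation}
Since $\langle r\rangle=0$, the positive and negative parts of $r$ both have mean $\langle|r|\rangle/2$. Hence
\begin{equation}\label{e:cut-bound}
|\bar J_k|\le\langle|r|\rangle\le\rho .
\end{equation}
Relation \eqref{e:cut} also gives $\sum_kd_k\bar J_k=2\langle r(H-y_0)\rangle=\Delta$. Moreover, $\sum_k\bar T_kd_k^2=\sum_eT_eD_e^2=v$. The Cauchy--Schwarz inequality now yields $\Delta^2\le xv$. If $\rho=0$, then $x=0$ by \eqref{e:cut-bound}, so assume that $\rho>0$.

{\em Step 2: the cost.} By Lemma \ref{l:cost}(ii), every oriented edge satisfies
\begin{equation}\label{e:subdivide}
\sum_{k:\,e\succ k}c\Big(J_e,\frac{D_e}{d_k}T_e\Big)=2|J_e|\sum_{k:\,e\succ k}\ath\Big(\frac{d_k}{D_e}\cdot\frac{|J_e|}{T_e}\Big)\le c(J_e,T_e).
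\end{equation}
Summing over $e$ and applying Lemma \ref{l:cost}(i) in each gap, we obtain
\begin{equation}\label{e:merge}
\sigma_A\ge\sum_kc(\bar J_k,\bar T_k)=\sum_{k:\,\bar J_k\ne0}2|\bar J_k|\ath\frac{x_k}{|\bar J_k|}.
\end{equation}
Because $\sigma_A<\infty$, we have $x_k<|\bar J_k|\le\rho$ whenever $\bar J_k\ne0$. Set $x_k=0$ for $\ell<k\le m$. Then \eqref{e:cut-bound}, Lemma \ref{l:cost}(ii) and Jensen's inequality give
\begin{equation}\label{e:jensen}
\sum_{k:\,\bar J_k\ne0}2|\bar J_k|\ath\frac{x_k}{|\bar J_k|}\ge\sum_{k=1}^m2\rho\ath\frac{x_k}{\rho}\ge2m\rho\ath\frac{x}{m\rho}.
\end{equation}
This proves \eqref{e:line}.
\end{proof}

\begin{proposition}\label{p:lower}
If $|A|\le m+1$, where $0\le m\le\infty$, then $\sigma_A\ge\varphi_A\,G_m(R_A,\kappa_A)$.
\end{proposition}
\begin{proof}
We may assume that $\kappa=\kappa_A>0$. Then $|A|\ge2$, since a single state has an exponential waiting time. As $G_m\ge G_\infty$, it suffices to treat finite $m$. Let $x$ be as in Lemma \ref{l:line} and let $\lambda\in[0,1]$. By \eqref{e:two-moments} and two applications of the Cauchy--Schwarz inequality,
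\begin{align}
\E\tau=\langle(1+\lambda r)H\rangle+\frac{1-\lambda}2\Delta
&\le\sqrt{(1+\lambda^2R)\langle H^2\rangle}+\frac{1-\lambda}2\sqrt{xv}\label{e:CS}\\
&\le\Big(\frac{1+\lambda^2R}2+\frac{(1-\lambda)^2x}4\Big)^{1/2}\big(\E\tau^2\big)^{1/2}.\nonumber
\end{align}
That is, $\kappa\le\lambda^2R+(1-\lambda)^2x/2$. The choices $\lambda=0$ and $\lambda=1$ show that $x>0$ and $R>0$. The choice $\lambda=x/(x+2R)$ gives $\kappa\le Rx/(x+2R)$. Equivalently,
\begin{equation}\label{e:x}
R>\kappa\quad\mbox{ and }\quad x\ge\frac{2\kappa R}{R-\kappa}.
\end{equation}
Substituting this into \eqref{e:line} completes the proof.
\end{proof}

\begin{remark}\label{r:AS}
Proposition \ref{p:lower} and \eqref{e:finite} show that $V_A>1/N$ whenever $|A|\le N$, $N\ge2$ and $\sigma<\infty$. This is the strict form of the inequality in \cite{AS}.
\end{remark}

\begin{remark}
The Cauchy--Schwarz inequality with the quadratic cost $\sum J^2/T$, and the use of Jensen's inequality to return to $\sigma$, are standard in work on uncertainty relations; see, e.g., \cite{Shiraishi,VVH}. The sharp dependence on the size comes from the subdivision \eqref{e:subdivide} together with the bound \eqref{e:cut-bound}.
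\end{remark}

\subsection{A matching construction}

Suppose now that only the boundary edges of a metastate are prescribed. Let their total traffic be $2\varphi$, and let their inward biases $r\in(-1,1)$ satisfy $\langle r\rangle=0$ and $\langle r^2\rangle=R$. We wish to fill in the interior.

\begin{proposition}\label{p:ladder}
Let $\mu>0$ and $0<\kappa<R$. The boundary edges can be attached to a path of states $A$, with balanced fluxes and positive stationary masses of total $\varphi\mu$, so that $\mu_A=\mu$ and $\kappa_A=\kappa$ in any network containing this metastate. Moreover:

{\em (i)} The cost $\sigma_A$ can be made arbitrarily close to $\varphi\,G_\infty(R,\kappa)$.

{\em (ii)} If $|r|$ is constant, $m<\infty$ and $G_m(R,\kappa)<\infty$, then we can take $|A|=m+1$ and $\sigma_A=\varphi\,G_m(R,\kappa)$.
\end{proposition}
\begin{proof}
Put $\lambda=\kappa/R$, $\theta=\kappa/(R-\kappa)$ and $u=\mu/(1+\kappa)$. Choose a grid $t_0<\dots<t_M$ that contains all values of $r$, starts at the smallest and ends at the largest. Require that
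$$
z_k:=\theta(t_k-t_{k-1})<1,\qquad 1\le k\le M.
$$
Let $A=\{0,\dots,M\}$, and attach the boundary edges of bias $t_k$ to the state $k$. Write
$$
\gamma_k:=\langle1_{\{r=t_k\}}\rangle,\qquad j_k:=2\langle r\,1_{\{r\ge t_k\}}\rangle .
$$
Then $j_0=0$, and $j_k>0$ for $1\le k\le M$, because $r$ has mean zero and takes the values $t_0$ and $t_M$. Set $j_{M+1}=0$. Join $k$ to $k-1$ by an edge with downward current $\varphi j_k$ and traffic $\varphi j_k/z_k$. The fluxes are balanced, since $j_k-j_{k+1}=2\gamma_kt_k$. Note also that
\begin{equation}\label{e:sum-j}
\sum_{k=1}^Mj_k(t_k-t_{k-1})=2\langle r(r-t_0)\rangle=2R .
\end{equation}

Next, put $y_k=u(1+\lambda t_k)$ and $d_k=y_k-y_{k-1}$, with $d_0=d_{M+1}=0$. {\em Define} $\pi_k$ by \eqref{e:height} with $h_k=y_k$. The flux from $k$ out of $A$ is $\varphi\gamma_k(1-t_k)$, and $d_k/z_k=u(1-\lambda)$ for $1\le k\le M$. Therefore
\begin{align}
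\frac{\pi_k}\varphi&=\gamma_k(1-t_k)y_k+\frac{u(1-\lambda)}2(j_k-j_{k+1})+\frac{j_kd_k+j_{k+1}d_{k+1}}2\nonumber\\
&=u\gamma_k(1-\lambda t_k^2)+\frac{j_kd_k+j_{k+1}d_{k+1}}2 .\label{e:masses}
\end{align}
These numbers are positive. By \eqref{e:sum-j}, their sum is $u(1-\kappa)+2u\kappa=\mu$. Since \eqref{e:height} has a unique solution, the $y_k$ are indeed the heights. Relations \eqref{e:two-moments} and \eqref{e:sum-j} now give
$$
\E\tau=u(1+\lambda R)=\mu,\qquad \E\tau^2=2u^2(1+\lambda^2R)+2u^2\lambda(1-\lambda)R=2u^2(1+\kappa).
$$
Hence $\kappa_A=\kappa$.

The cost is $\sigma_A=2\varphi\sum_kj_k\ath z_k$. As the mesh of the grid tends to zero, it converges to $4\varphi\theta R=\varphi\,G_\infty(R,\kappa)$, by \eqref{e:sum-j}. This proves (i). In case (ii), $r=\pm\sqrt R$ with equal probabilities. The uniform grid with $M=m$ has $j_k=\sqrt R$ and $z_k=2\theta\sqrt R/m<1$, so its cost is $\varphi\,G_m(R,\kappa)$.
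\end{proof}

\subsection{The solution for two metastates}

We can now solve Problem \ref{p:main}. Write $m_I=N_I-1$ and $\kappa_I=(1-V_I)/(1+V_I)$.

\begin{theorem}\label{t:main}
Let
$$
F(R):=4\psi(R)+G_{m_A}(R,\kappa_A)+G_{m_B}(R,\kappa_B),\qquad 0\le R\le1 .
$$

{\em (i)} The function $F$ has a unique minimizer $R^*\in[0,1)$, and
\begin{equation}\label{e:main}
\sigma^{\rm(opt)}=\frac{F(R^*)}{\mu_A+\mu_B}.
\end{equation}

{\em (ii)} If $N_A$ and $N_B$ are finite, the infimum is attained.

{\em (iii)} Suppose in addition that $V_A<1$, and that either $V_B<1$ or $N_B=1$. Then the optimal network is unique up to relabeling. It is a ring of $N_A+N_B$ states in which $A$ and $B$ are arcs. With $\varphi=1/(\mu_A+\mu_B)$, the current around the ring is $\varphi\sqrt{R^*}$, and each of the two edges between $A$ and $B$ has traffic $\varphi$. In an arc $I$ with $V_I<1$, every edge has traffic
$$
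\varphi\,m_I\,\frac{R^*-\kappa_I}{2\kappa_I},
$$
and the stationary masses are
$$
\varphi\mu_I\,\frac{1-V_I}{m_I}\ \mbox{ at each inner state},\qquad\varphi\mu_I\Big(\frac{V_I}2+\frac{1-V_I}{2m_I}\Big)\ \mbox{ at each end}.
$$
\end{theorem}
\begin{proof}
The function $F$ is lower semicontinuous on $[0,1]$, strictly convex where finite, and infinite at $1$. By admissibility and \eqref{e:finite}, it is finite for $R<1$ close to $1$. Hence $R^*$ exists and is unique.

{\em Lower bound.} Consider a feasible network with $\sigma<\infty$. The two metastates have the same boundary edges, so $\varphi_A=\varphi_B=\varphi$ and $R_A=R_B=R$. Lemma \ref{l:moments} gives $\varphi=1/(\mu_A+\mu_B)$. By Jensen's inequality and Proposition \ref{p:lower},
\begin{equation}\label{e:chain}
\sigma=4\varphi\langle\psi(r^2)\rangle+\sigma_A+\sigma_B\ge\varphi F(R)\ge\varphi F(R^*).
\end{equation}

{\em Upper bound.} If $\kappa_A,\kappa_B\le0$, then $F(R^*)=0$. This value is attained by a two-state chain, modified as in Lemma \ref{l:trap} where needed.

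Otherwise $R^*>0$. Take two boundary edges of traffic $\varphi$ each, with biases $\pm\sqrt{R^*}$. Their total cost is $4\varphi\psi(R^*)$. Fill in each metastate $I$ with $\kappa_I>0$ by Proposition \ref{p:ladder}. The cost is exactly $\varphi\,G_{m_I}(R^*,\kappa_I)$ if $N_I<\infty$, and arbitrarily close to it if $N_I=\infty$. For a metastate with $\kappa_I\le0$, use one state of mass $\varphi\mu_I$, and apply Lemma \ref{l:trap} if $V_I>1$. In that case $N_I\ge2$, by admissibility. This proves (i) and (ii).

Under the assumptions of (iii), the network just constructed is the stated ring. Indeed, its inner traffics are $\varphi j_k/z_k$, and its masses follow from \eqref{e:masses}, because $u(1-\kappa)=\mu V$ and $j_kd_k=2u\kappa/m=\mu(1-V)/m$. Uniqueness is proved in Appendix \ref{a:unique}.
\end{proof}

\section{General partitions and visible currents}\label{s:general}

Suppose now that there are any number of metastates $I,K,\dots$, and that the frequencies $\nu_{IK}$ of the jumps from $I$ to $K$ are also observed. We assume that these frequencies are balanced and irreducible, and that $\nu_{IK}>0$ implies $\nu_{KI}>0$. Put $\varphi_I=\sum_K\nu_{IK}$. We prescribe means $\mu_I>0$ with $\sum_I\varphi_I\mu_I=1$, and admissible pairs $(N_I,V_I)$. Let $\sigma^{\rm(opt)}$ again be the infimum of $\sigma$ over all compatible networks.

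For each pair $p=\{I,K\}$ with $\nu_{IK}>0$, let $T_p=\nu_{IK}+\nu_{KI}$ and $b_p=|\nu_{IK}-\nu_{KI}|/T_p$. For ${\bf R}=(R_p)\in\prod_p[b_p^2,1]$, define
$$
\bar R_I:=\frac1{2\varphi_I}\sum_{p\ni I}T_pR_p,\qquad
{\cal F}({\bf R}):=\sum_p2T_p\psi(R_p)+\sum_I\varphi_I\,G_{m_I}(\bar R_I,\kappa_I).
$$
Each $\bar R_I$ is a weighted average of the $R_p$. As before, ${\cal F}$ is lower semicontinuous, strictly convex where finite, and finite when all $R_p<1$ are close to $1$. It therefore has a unique minimizer ${\bf R}^*$.

\begin{theorem}\label{t:general}
We have $\sigma^{\rm(opt)}\ge{\cal F}({\bf R}^*)$. Equality holds provided that, for each $I$ with $V_I<1$ and $N_I<\infty$, the value $R_p^*$ is the same for all $p\ni I$. In particular, equality always holds when the sizes are unrestricted.
\end{theorem}
\begin{proof}
Take a compatible network with $\sigma<\infty$. For $p=\{I,K\}$, let $R_p$ be the traffic-weighted mean of the squared biases of the edges between $I$ and $K$. By Jensen's inequality, $R_p\ge b_p^2$, and these edges cost at least $2T_p\psi(R_p)$. The number $\bar R_I$ equals the $R_I$ of Section \ref{s:one}. Proposition \ref{p:lower} thus gives $\sigma\ge{\cal F}({\bf R})\ge{\cal F}({\bf R}^*)$.

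For the converse, orient each $p$ along its observed current and let $\rho_p=(R_p^*)^{1/2}\in[b_p,1)$. Represent $p$ by two edges with biases $\pm\rho_p$ and traffics $T_p(1\pm b_p/\rho_p)/2$. Omit an edge of zero traffic, and use a single unbiased edge if $\rho_p=0$. These edges reproduce $\nu_{IK}$ and $\nu_{KI}$ at the cost $2T_p\psi(R_p^*)$. At the boundary of $I$, the biases have mean zero and mean square $\bar R_I^*$.

Fill in the metastates with $\kappa_I>0$ by Proposition \ref{p:ladder}. Use part (i) if $N_I=\infty$. If $N_I<\infty$, our assumption makes $|r|$ constant, so part (ii) applies. Treat the other metastates as in the proof of Theorem \ref{t:main}. Parallel edges can arise only between two of these other metastates, and by Lemma \ref{l:cost}(i), merging them does not increase the cost. Hence $\sigma^{\rm(opt)}\le{\cal F}({\bf R}^*)$.
\end{proof}

\begin{remark}
If all $V_I\ge1$, then $R_p^*=b_p^2$, and we recover the one-step estimator $\sum_p2T_p\psi(b_p^2)$ of \cite{SD2}, which uses the visible currents alone. As soon as one $V_I$ is less than $1$, Theorem \ref{t:general} gives a strictly larger bound.
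\end{remark}

\begin{example}[a stepping motor]\label{ex:motor}
Let the metastates be three or more positions on a circle, all with the same observed statistics. Suppose that a fraction $(1+b)/2$ of the steps go forward, where $0\le b<1$. Suppose also that each position hides at most $N$ states, and that the dwell times have squared coefficient of variation $V\in(1/N,1)$. By uniqueness and rotational symmetry, ${\bf R}^*$ is constant. The least possible entropy production per step is therefore exactly
$$
\min_{b^2\le R<1}\Big\{2\psi(R)+G_{N-1}\Big(R,\frac{1-V}{1+V}\Big)\Big\}.
$$
\end{example}

\section{The trade-off curves and numerical examples}\label{s:curve}

We return to \eqref{e:intro-Lambda}, where only the mean waiting time in $B$ is prescribed. Since $G_m\ge0$, Theorem \ref{t:main} shows that it is optimal to let $B$ be a single state, as was observed in \cite{SD}. Hence
\begin{equation}\label{e:Lambda}
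\Lambda_N(V)=\min_{0\le R<1}\Big\{2\psi(R)+\tfrac12G_{N-1}(R,\kappa)\Big\},\qquad\kappa=\frac{1-V}{1+V},
\end{equation}
which is \eqref{e:intro-main}. The following properties are proved in Appendix \ref{a:curve}.

\begin{corollary}\label{c:curve}
Let $0<V<1$.

{\em (i)} For $1/V<N<\infty$, the sequence $\Lambda_N(V)$ decreases strictly to $\Lambda_\infty(V)$, and
$$
\Lambda_N(V)>(N-1)\ath\frac{1-V}{(N-1)V}.
$$

{\em (ii)} The limiting curve has the parameterization, by $R\in(0,1)$,
$$
V=\frac{1+(1-R)w}{1+(1+R)w},\qquad\Lambda_\infty=2\psi(R)+2Rw,\qquad w:=\Big(\frac{\ath\sqrt R}{2\sqrt R}+\frac1{2(1-R)}\Big)^{1/2}.
$$

{\em (iii)} For fixed $V$, with $R$ and $w$ as in {\em (ii)},
$$
\Lambda_N(V)=\Lambda_\infty(V)+\frac{8R^2w^3}{3N^2}+o(N^{-2}),\qquad N\to\infty .
$$

{\em (iv)} As $V\downarrow0$, we have $\Lambda_\infty(V)=V^{-1}+2\log(1/V)+\log2+o(1)$.
\end{corollary}

\begin{example}
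For $V=0.6$, the one-dimensional minimization in \eqref{e:Lambda} gives
$$
\Lambda_2\approx3.38,\qquad\Lambda_3\approx2.47,\qquad\Lambda_5\approx2.28,\qquad\Lambda_\infty\approx2.21 .
$$
At this precision, five states come within about three percent of the limit.
\end{example}

\begin{remark}
By optimizing over Langevin models, Skinner and Dunkel \cite{SD} obtained the relation $V=\Lambda^{-1}+(4+o(1))\Lambda^{-2}\log\Lambda$. They pointed out that it is an upper bound for the true trade-off. Part (iv) shows that, over all networks, the leading term is the same and the coefficient $4$ is replaced by $2$.
\end{remark}

Nitzan, Ghosal and Bisker \cite{NGB} minimize $\sigma$ over a fixed hidden topology, subject to the observed one- and two-step jump frequencies and finitely many waiting time moments. In their examples, a topology simpler than the true one still gave a lower bound on the true $\sigma$. They left open whether this is always so. With two metastates, the jump frequencies are determined by $\mu_A$ and $\mu_B$, so their second-moment data are those of Problem \ref{p:main}. The computations in \cite{SD} suggest a negative answer in this case. The next result confirms it and shows that the error is unbounded.

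\begin{corollary}\label{c:NGB}
For all integers $N\ge2$ and all $C>0$, there is a network with $|A|=N+1$, $|B|=1$ and entropy production $\sigma_0\in(0,\infty)$ with the following property. Its waiting time means and variances are reproduced by some network with $|A|=N$, $|B|=1$ and $\sigma<\infty$. However, every network with $|A|\le N$ that reproduces them has $\sigma>C\sigma_0$.
\end{corollary}
\begin{proof}
Let $V\downarrow1/N$. By Corollary \ref{c:curve}(i), $\Lambda_N(V)\to\infty$. Since $G_m$ is non-decreasing in $\kappa$, we also have $\Lambda_{N+1}(V)\le\Lambda_{N+1}(1/N)<\infty$. For $V$ close to $1/N$, take the optimal rings with $N_A=N+1$ and with $N_A=N$.
\end{proof}

\section{Discussion and future work}

We have determined the least entropy production compatible with two waiting time variances and given numbers of hidden states. The search over all topologies reduces to a convex problem in one variable, and when both variances are below the exponential value, the optimum is a ring. The formula can be read in two directions. A bound on the number of states strengthens the inferred dissipation, and a measurement of the dissipation bounds the number of states from below.

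Three questions remain open here. First, we have not solved the problems of \cite{SD} that prescribe three or more moments, or the whole waiting time law. Our argument depends on the fact that the second moment is a quadratic form in a single height function. Second, Corollary \ref{c:NGB} concerns second-moment data only, and it does not settle the question of \cite{NGB} when entire laws are matched. Third, for more than two metastates of bounded size, we have proved that Theorem \ref{t:general} is sharp only under the stated condition on ${\bf R}^*$.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{l:moments}}\label{a:moments}

Let $Q$ be the generator. If $f$ vanishes outside $A$, then $\sum_{j\notin A}\pi_j(Qf)_j=\varphi\sum_{i\in A}\alpha_if_i$. Since $\sum_{i\in S}\pi_i(Qf)_i=0$, it follows that
$$
\varphi\sum_{i\in A}\alpha_if_i=-\sum_{i\in A}\pi_i(Qf)_i .
$$
Let $g_i$ be the second moment of the exit time from $A$ starting at $i$, with $g=0$ outside $A$. On $A$, we have $Qh=-1$ and $Qg=-2h$. Taking $f=h$ gives $\varphi\,\E\tau=\pi(A)$. Taking $f=g$ and using \eqref{e:height} gives
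$$
\varphi\,\E\tau^2=2\sum_{i\in A}\pi_ih_i=2\sum_{i\ne j}n_{ij}h_i(h_i-h_j)=\sum_{i\ne j}n_{ij}(h_i-h_j)^2+\sum_{i\ne j}n_{ij}(h_i^2-h_j^2).
$$
The last sum vanishes by flux balance. \qed

\subsection{Uniqueness in Theorem \ref{t:main}}\label{a:unique}

In an optimal network, both inequalities in \eqref{e:chain} are equalities. Thus $R=R^*$, and the strict convexity of $\psi$ forces $r=\pm\rho$, with equal probabilities. Equality also holds in Proposition \ref{p:lower} for each metastate. Fix a metastate with $\kappa>0$, and use the notation of Section \ref{s:one}. Then \eqref{e:subdivide}, \eqref{e:merge}, \eqref{e:jensen} and the second inequality in \eqref{e:x} are all equalities.

By the strict convexity of $\ath$ in \eqref{e:jensen}, we have $x_1=\dots=x_m>0$. Hence $\ell=m$, so the metastate has exactly $m+1$ states, with distinct heights. By the strict monotonicity in Lemma \ref{l:cost}(ii), $|\bar J_k|=\rho$ for every $k$. Consequently, $\bar T_k=\rho^2/x_k$ does not depend on $k$.

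Equality in \eqref{e:merge} requires that all pieces merged in a gap have the same bias, which is non-zero. So every inner edge carries a current. Equality in \eqref{e:subdivide} then excludes edges that span two or more gaps. The interior is therefore a path, ordered by height.

Finally, equality in \eqref{e:x} means that \eqref{e:CS} is an equality for $\lambda=x/(x+2R)=\kappa/R<1$. This has two consequences. First, $H=u(1+\lambda r)$ for a constant $u$, and $u=\mu/(1+\kappa)$ by \eqref{e:two-moments}. Thus $H$ takes two values. Since \eqref{e:cut} is non-zero for every $k$, these values are $y_0$ and $y_m$, and $\bar J_k=\rho$. Second, $\Delta^2=xv$, so $d_k$ is proportional to $\bar J_k/\bar T_k$. The heights are therefore equally spaced.

All boundary edges of inward bias $\rho$ thus end at the highest state, and those of inward bias $-\rho$ end at the lowest. The other metastate either has the same structure or is a single state. Hence there are exactly two boundary edges, each of traffic $\varphi$. All fluxes are now determined. The masses are determined by \eqref{e:height}, and by $\pi(B)=\varphi\mu_B$ if $B$ is a single state. \qed

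\subsection{Proof of Corollary \ref{c:curve}}\label{a:curve}

{\em (i)} The minimum in \eqref{e:Lambda} is attained, and $G_m$ decreases strictly to $G_\infty$ where finite. This gives the monotonicity and the limit. The lower bound follows from $\psi(R)>0$ for $R>\kappa$, from $G_m(R,\kappa)\ge G_m(1,\kappa)$, and from the identity $2\kappa/(1-\kappa)=(1-V)/V$.

{\em (ii)} Note that $w^2=\psi'(R)$. The minimizer of $2\psi(R)+2\kappa R/(R-\kappa)$ on $(\kappa,1)$ is characterized by $w=\kappa/(R-\kappa)$, that is, by $\kappa=Rw/(1+w)$. The last expression increases from $0$ to $1$ as $R$ does. Substitution gives both formulas.

{\em (iii)} Let $m=N-1$ and $P(s):=G_\infty(s,\kappa)^3/(24s)$. By \eqref{e:series},
$$
\tfrac12G_m(s,\kappa)\ge\tfrac12G_\infty(s,\kappa)+m^{-2}P(s),
$$
and for fixed $s>\kappa$, the two sides differ by $O(m^{-4})$. Let $R_m$ be the minimizer in \eqref{e:Lambda}, and let $R$ be the minimizer for $N=\infty$. Then
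$$
P(R_m)\le m^2\big(\Lambda_N(V)-\Lambda_\infty(V)\big)\le P(R)+O(m^{-2}).
$$
Since $G_\infty\le G_m$ and $\Lambda_N\to\Lambda_\infty$, the $R_m$ form a minimizing sequence for the problem with $N=\infty$. By lower semicontinuity and uniqueness, $R_m\to R$. It remains to note that $G_\infty(R,\kappa)=4Rw$, so that $P(R)=8R^2w^3/3$.

{\em (iv)} In (ii), $V\downarrow0$ corresponds to $\epsilon:=1-R\downarrow0$. Then $2\epsilon w^2\to1$, and so
$$
\frac1V=\frac{1+2w-\epsilon w}{1+\epsilon w}=2w+1-2\epsilon w^2+o(1)=2w+o(1).
$$
Moreover, $2Rw=2w+o(1)$ and $2\psi(R)=\log(4/\epsilon)+o(1)=\log(8w^2)+o(1)$. Hence $\Lambda_\infty(V)=V^{-1}+\log(2/V^2)+o(1)$. \qed

\end{document}
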